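\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}

\title{Elastic equilibration of an expanding gluon gas:\\ the role of the hard tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when elastic small-angle scattering isotropizes a longitudinally expanding gluon gas. We treat the nonlinear Landau equation itself, with no relaxation time ansatz and no smallness assumption. At fixed Coulomb logarithm, the pressures become equal if and only if the initial spectrum falls faster than $p_t^{-4}$. For the minijet power $p_t^{-4}$ they never do: $P_L/P_T\to4/(1+\sqrt{9+4a})$, where $a$ is the amplitude of the tail in units of the momentum diffusion constant. If this tail is cut off, the equilibration time grows as a power of the cutoff, which we compute. The tail of the classical gluon spectrum prevents isotropization even when the logarithm runs. Finally, Navier--Stokes behavior has a separate threshold, at $p_t^{-6}$.
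\end{abstract}

\section{Introduction}

A high energy nuclear collision frees a dense gas of gluons, which longitudinal expansion immediately drives away from isotropy. Whether rescattering restores local equilibrium, and through which processes, is a basic question for the interpretation of RHIC and LHC data.

Mueller~\cite{Mueller} formulated the elastic problem as a Landau equation, which Bjoraker and Venugopalan solved numerically~\cite{BV}. Using a self-consistent relaxation time approximation, Serreau and Schiff~\cite{SS,Serreau} found that $P_L/P_T$ needs at least $6$--$10$~fm at RHIC, and $3$--$5$~fm at LHC, to reach $0.8$. Branching processes shorten this time~\cite{BMSS,KZ}. The elastic equation and its Bose-enhanced versions have since been studied through angular modes, transseries and adiabatic methods~\cite{BT,Behtash,RSS}. The picture that has emerged is that elastic equilibration is slow, and that its end point, when reached, is Bjorken's hydrodynamic flow.

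This picture has two weak points. First, it rests on truncations and numerical solutions, and we know of no proof of isotropization for the nonlinear equation. Second, it is drawn from rapidly decaying initial distributions, whereas perturbative production gives power laws. Hard particles are known to delay relaxation in static gases~\cite{CCL} and in relaxation time models~\cite{KW,GMS}, and minijets have been followed as perturbations of an expanding plasma~\cite{ZBM}. Here we show that in the nonlinear elastic problem the tail decides whether equilibrium is reached at all. We first state and prove the results at fixed Coulomb logarithm. We then let the logarithm run, and finally turn to the onset of hydrodynamics.

\section{Kinetic equilibration: the role of the hard tail}

We use the equation of~\cite{Mueller,SS}, which describes classical particles to leading logarithmic accuracy:
\begin{equation}
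\Big(\partial_t-\frac{p_z}{t}\partial_{p_z}\Big)f=\mathcal L N_0\nabla^2f+2\mathcal L N_{-1}\nabla\!\cdot(\bv f),
\qquad \mathcal L=\frac{\pi\alpha_S^2N_c^2}{N_c^2-1}\,L .
\label{landau}
\end{equation}
Here $\bv=\bp/p$, $N_s$ is the density of $p^s$, and $L$ is the Coulomb logarithm. The number density $n=N_0$ falls as $1/t$. Let $F$ be $f$ normalized to one, let $\av{\cdot}$ be the average per gluon, and put $y=\ln(t/t_0)$. Then
\begin{equation}
\partial_yF=\partial_{p_z}(p_zF)+D\nabla^2F+b\,\nabla\!\cdot(\bv F),
\qquad D=\mathcal L\,nt,\qquad b=2D\av{1/p}.
\label{FP}
\end{equation}
For fixed $L$, which we assume in this section, $D$ is constant. We write
\[
U=\av p=\epsilon/n,\qquad \Pi=\av{p_z^2/p}=P_L/n,\qquad r=\Pi/U,\qquad P_L/P_T=2r/(1-r).
\]

The initial distribution may be any probability measure with $\av p$, $\av{p_z^4}$ and $\av{p^{-3/2}}$ finite. This includes both initial conditions of~\cite{SS}. Let $G(x)$ be the initial fraction of gluons with $p_t>x$, and let
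\[
E(x)=\int_x^\infty G(s)\,ds=\av{(p_t-x)_+}_0 .
\]
A spectrum $dN/d^2p_t\propto p_t^{-4}$ has $G=A/x^2$ and $E=A/x$. We call the tail \emph{regular} if
\begin{equation}
E(x/2)\le C\,[E(x)+1/x]\quad\text{for large }x.
\label{reg}
\end{equation}
This holds whenever $xE(x)$ is bounded, and also for power laws with logarithmic factors. Finally, define
\begin{equation}
\gamma(a)=\frac{2}{3+\sqrt{9+4a}},\qquad\text{so that}\quad 1-3\gamma=a\gamma^2 .
\end{equation}

\begin{result}
Equation \eqref{FP} has a unique global solution with locally bounded $b$. As $t\to\infty$:
\begin{itemize}
\item[(i)] $P_L/P_T\to1$ if and only if $xE(x)\to0$, or equivalently $x^2G(x)\to0$.
\item[(ii)] If $xE(x)\to A<\infty$ and $a=A/D$, then $P_L/\epsilon\to\gamma(a)$, that is,
\begin{equation}
\frac{P_L}{P_T}\longrightarrow\frac{4}{1+\sqrt{9+4a}} .
\label{main}
\end{equation}
\item[(iii)] If $xE(x)\to\infty$ and the tail is regular, then $P_L/P_T\to0$.
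\end{itemize}
\end{result}

\begin{result}
Take a distribution as in (ii) with $a>0$, and truncate it at $p_t=\Lambda$, keeping $n$ fixed. Fix a threshold strictly between the limit \eqref{main} and $1$. Let $t_{\rm elastic}$ be the last time at which $P_L/P_T$ is below this threshold. Then
\begin{equation}
\lim_{\Lambda\to\infty}\frac{\ln t_{\rm elastic}}{\ln\Lambda}=\frac1{\gamma(a)}=\frac{3+\sqrt{9+4a}}{2}>3 .
\label{time}
\end{equation}
\end{result}

The mechanism can be seen heuristically. The drag $b$ does not depend on momentum, so by time $y$ each hard gluon has lost
\[
B(y)=\int_0^yb\,dy' .
\]
Gluons that started below $B$ form an isotropic core of temperature $T$, with $b=D/T$. The others carry the energy $E(B)$ and exert no longitudinal pressure. Hence
\begin{equation}
U=3T+E(B),\qquad \dot U=-T,\qquad \dot B=D/T .
\label{red}
\end{equation}
For $E=A/B$ this is solved by $B\propto t^\gamma$ and $T\propto t^{-\gamma}$, with $1-3\gamma=a\gamma^2$. The tail loses energy exactly as fast as the core cools, and so keeps the fraction $1-3\gamma$ of the total forever. The picture of hard gluons heating a soft bath is that of the last stage of the bottom-up scenario~\cite{BMSS}, with drag in place of radiation.

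To see the size of the effect, take $p_z=0$ and a spectrum $p_t^{-4}$ above $p_0$, so that $A=p_0^2$ and $U(0)=2p_0$. We match $n$ and $\epsilon$ to the minijet values in Table~II of~\cite{SS}, with $\alpha_S=0.3$ and $N_c=3$. The limit \eqref{main} is then:
\begin{center}
\begin{tabular}{lcccccc}
 & $p_0$ (GeV) & $D$ (GeV$^2$) & $a$ & $L=2$ & $L=3$ & $L=4$\\ \hline
RHIC & $0.82$ & $0.076\,L$ & $8.7/L$ & $0.65$ & $0.72$ & $0.77$\\
LHC & $1.73$ & $0.36\,L$ & $8.3/L$ & $0.66$ & $0.73$ & $0.78$
\end{tabular}
\end{center}
The criterion $P_L/P_T>0.8$ of~\cite{Serreau} fails at all late times if $a>7/4$. This is the case for $L<4.7$ at both energies, which is nearly all of the range $1.5\lesssim L\lesssim5$ found in~\cite{SS}. For this spectrum, the lower limits of a few fermis become $t_{\rm elastic}=\infty$.

More generally, $n$ and $\epsilon$ have finite limits as $\Lambda\to\infty$. By Result~2, they therefore do not control the equilibration time at any coupling. A one-scale estimate such as Mueller's $Q_S^{-1}\exp\sqrt{1/\alpha_S}$ cannot be an upper bound for spectra with such tails.

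\section{Derivation: the core and the tail}

We allow $D(y)$ to be any Lipschitz function bounded away from zero, and choose units in which $D\ge1$. Constants depend only on $U(0)$, $\av{p_z^4}_0$, the Lipschitz constant and, where used, the constant in \eqref{reg}. We write $p\wedge\ell=\min(p,\ell)$. The probabilistic tools are standard: Girsanov's theorem, the law of the maximum of a Brownian motion with drift, and the skew-product decomposition~\cite{RY}.

\subsection{Langevin form and existence}

Equation \eqref{FP} governs the law of the process
\begin{equation}
d\bp=-p_z\mathbf e_z\,dy-b\,\bv\,dy+\sqrt{2D}\,d\mathbf w ,
\label{sde}
\end{equation}
where $\mathbf w$ is a Brownian motion. For a given $b\in L^2_{\rm loc}$, Girsanov's theorem provides a solution, whose law has a density $\mathcal Z_b$ relative to the process with $b=0$. It never visits the origin. It is pathwise unique, hence strong, because $\bv$ is the gradient of the convex function $p$.

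On bounded intervals and bounded sets of $L^2$, one has $\|\mathcal Z_b-\mathcal Z_{b'}\|_3\le C\|b-b'\|_{L^2}$. Moreover, $\av{p^{-3/2}}$ stays bounded for the process with $b=0$. By H\"older's inequality, the map $b\mapsto2D\av{1/p}$ is locally Lipschitz from $L^2$ to $L^\infty$. It thus has a unique fixed point for short times, which continues as long as $\int b^2dy$ is finite.

It\^o's formula, Jensen's inequality and the definition of $b$ give
\begin{equation}
\dot U=-\Pi,\qquad -U\le\dot U\le0,\qquad b\ge2D/U .
\label{basic}
\end{equation}
Put $\beta=b/D$ and $I=\av{|\nabla\ln F|^2}$. For $y>0$, the entropy $S=-\av{\ln F}$ obeys the $H$ theorem and the Gibbs bound:
\begin{equation}
\dot S=-1+DJ,\qquad J=\av{|\nabla\ln F+\beta\bv|^2}=I-\beta^2,\qquad S\le3\ln U+C .
\label{H}
\end{equation}
On a bounded interval away from $y=0$, $S$ is therefore bounded below and $J$ is integrable. The bounds on $S$ and $U$ give a $p_*>0$ such that $\Pr(p<p_*)\le1/16$ on that interval. Hardy's inequality $\av{p^{-2}}\le I$ then gives $\beta\le2/p_*+\sqrt I/2$, whence $\beta^2\le16/p_*^2+J$. So $\int b^2dy$ stays finite, and the solution is global.

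We shall use two more bounds. Integrating \eqref{basic} over $[y-1,y]$ gives the first, and the inequality $\partial_y\av{p_z^4}\le-4\av{p_z^4}+12D\av{p_z^2}$ gives the second:
\begin{equation}
UB\ge\kappa D\quad(y\ge1),\qquad \av{p_z^4}\le CD^2 ,
\label{apriori}
\end{equation}
where $\kappa>0$ is a constant.

\subsection{Stopping and angular diffusion}

The modulus of the momentum obeys
\[
dp=(2D/p-p_z^2/p-b)\,dy+dM ,
\]
where $M$ is a martingale with quadratic variation $2\int D\,dy$. Fix $y_1<y$ and $0<\eta\le1/4$, and put $U_1=U(y_1)$. After time $y_1$ we have $b\ge2D/U_1$, so $2D/p\le\eta b$ whenever $p\ge U_1/\eta$. Integrate from the last time at which $p\le U_1/\eta$, or from $y_1$ if there is none. This gives
\begin{equation}
p(y)\le\max\big\{U_1/\eta,\ p(y_1)-(1-2\eta)[B(y)-B(y_1)]\big\}+Z,
\label{stop}
\end{equation}
where
\[
Z=\sup_{y_1\le s\le y}\Big[M(y)-M(s)-\frac{2\eta}{U_1}\int_s^yD\,dy'\Big],
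\qquad \Pr(Z>z)\le e^{-2\eta z/U_1}.
\]
The last bound is the law of the maximum for the time-reversed Brownian motion.

Next consider a window $[y-\delta,y]$ with $\delta\le1$. Let $\tilde\bp$ solve \eqref{sde} without the expansion term, with the same $b$, the same noise and the same value at $y-\delta$. Since $\bv$ is a monotone vector field,
\[
|\bp-\tilde\bp|\le\xi\equiv\int_{y-\delta}^y|p_z|\,dy'\le\delta\,\bar p ,
\]
where $\bar p$ is the time average of $p$ over the window. Given the path of its modulus $\tilde p$, the direction of $\tilde\bp$ diffuses on the sphere for a time
\[
\Theta=\int_{y-\delta}^yD\,\tilde p^{-2}dy'\ge\frac{\delta}{4\bar p^{\,2}} .
\]
The inequality follows from Jensen's inequality. The function $g_\ell=(p\wedge\ell)(1-3v_z^2)$ is a quadrupole, and its Lipschitz constant is less than $4$. Therefore
\begin{equation}
\Big|\av{g_\ell}_y-\big\langle(\tilde p(y)\wedge\ell)\,[1-3v_z^2(y-\delta)]\,e^{-6\Theta}\big\rangle\Big|\le4\av\xi .
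\label{ang}
\end{equation}

These estimates imply that $U\to0$. Indeed, $\int_0^\infty\Pi\,dy\le U(0)$, so $\Pi(y_j)\to0$ along some sequence $y_j\to\infty$. Take $\delta=\ell=1$. Then $\av\xi\le\int_{y_j-1}^{y_j}\sqrt{U\Pi}\,dy\to0$, and \eqref{ang} gives
\[
3\Pi\ge\av{p\wedge1}-\av{g_1}\ge\av{(\tilde p\wedge1)(1-e^{-6\Theta})}-5\av\xi .
\]
Since $\av{\bar p}\le U(0)$, $1/\Theta$ is bounded in probability. Hence $\tilde p(y_j)$ and $p(y_j)$ tend to zero in probability. By \eqref{stop} with $y_1=0$, the variables $p(y)$ are uniformly integrable. So $U(y_j)\to0$, and $U\to0$ by monotonicity.

\subsection{Three relations}

Let $c=\av{p\wedge1}$ be the energy of the core. We now prove a counterpart of each equation in \eqref{red}, valid for small $U$. In this subsection $U_1=U(y-1)$, so that $U\le U_1\le eU$.

\paragraph{The longitudinal pressure.} Let $\bar D=\int_{y-1}^{y-1/2}D\,dy'$, and let $\mathcal H$ be the event $p(y-1)>\bar D/U_1$. By Markov's inequality,
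\[
q\equiv\Pr(\mathcal H)\le CU^2/D .
\]
Outside $\mathcal H$, \eqref{stop} with $\eta=1/4$ shows that for $s\in[y-\frac12,y]$,
\begin{equation}
p(s)\le Y_s\equiv4U_1+Z_s,\qquad \av{e^{Y_s/4U_1}}\le2e .
\label{Y}
\end{equation}
By convexity, time averages of $Y_s$ obey the same exponential bound.

Fix a small $\sigma>0$, and choose $\ell=U^{1-\sigma/3}$ and $\delta=U^{2-\sigma}$. Then $\av\xi\le CU^{3-\sigma}$, and $e^{-6\Theta}\le\exp(-\frac32U^{-\sigma/3})$ unless $\bar p>\ell$. By \eqref{Y}, the events $\bar p>\ell$ and $p(y)>\ell$ have probability at most $q$, up to terms smaller than any power of $U$. So \eqref{ang} gives $|\av{g_\ell}|\le C_\sigma(U^{3-\sigma}+q)$. Now
\[
3\Pi-c=-\av{g_\ell}+3\av{(p-\ell)_+v_z^2}-\big(c-\av{p\wedge\ell}\big).
\]
The last term is bounded by $\Pr(p>\ell)$. In the middle term, $(p-\ell)_+v_z^2\le|p_z|$, so $\mathcal H$ contributes at most $3\av{p_z^4}^{1/4}q^{3/4}$. Its complement is negligible by \eqref{Y}. Thus
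\begin{equation}
|3\Pi-c|\le C_\sigma\big(U^{3-\sigma}+D^{1/2}q^{3/4}\big)=O(U^{3/2}).
\label{I}
\end{equation}

\paragraph{The energy of the tail.} For $0<\eta\le1/8$,
\begin{equation}
E(B+1)\le U-c\le E\big((1-4\eta)B\big)+C_\eta U^3 .
\label{II}
\end{equation}
Note that $U-c=\av{(p-1)_+}$. For the lower bound, project \eqref{sde} on the initial transverse direction of the gluon. This bounds $p(y)$ from below by $p_t(0)-B$ plus a centered Gaussian, and Jensen's inequality applies.

For the upper bound, apply \eqref{stop} on $[0,y-1]$ and on $[y-1,y]$, with suprema $Z'$ and $Z$. Using $B(y)-B(y-1)\ge2/U_1$ and $p\le p_t+|p_z|$, we get
\begin{align*}
(p(y)-1)_+\le{}&\big(p_t(0)-(1-4\eta)B\big)_++\big(|p_z(0)|-\eta/U_1\big)_+\\
&+\big(U(0)/\eta+Z'-\eta/U_1\big)_++\big(U_1/\eta+Z-1\big)_+ .
\end{align*}
The average of the second term is $O(U^3)$. Those of the last two are exponentially small in $1/U$.

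\paragraph{The drag.} Let $\Phi(p)=\int_0^p(s\wedge1)\,ds$. Then
\[
\partial_y\av\Phi=-\av{(p\wedge1)\,p_z^2/p}+D\av{\nabla^2\Phi}-bc .
\]
Here $0\le\av\Phi\le U$, and the first term on the right is at most $U$ in modulus. Also $\av{\nabla^2\Phi}=3+O(U)$, since $\nabla^2\Phi$ equals $3$ for $p<1$ and $2/p$ for $p>1$. On any interval of length at most one,
\begin{equation}
\int c\,dB=3\int D\,dy+O(DU).
\label{III}
\end{equation}
No assumption on the tail was needed for \eqref{I}--\eqref{III}.

\subsection{Late times: proof of Result 1}

From now on assume $\dot D/D\to0$, and define
\[
W=\frac{UB}{D}\ge\kappa,\qquad a(y)=\frac{BE(B)}{D},\qquad \rho=\frac13\Big(1-\frac{E(B)}U\Big)=\frac13\Big(1-\frac aW\Big).
\]

\paragraph{A necessary condition.} Suppose $r\to1/3$. By \eqref{I}, $c/U\to1$, and by \eqref{basic}, $U(y+1)/U(y)\to e^{-1/3}$. Then \eqref{III} gives
\[
W(y+1)\le[e^{-1/3}+o(1)]\,W(y)+3+o(1),
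\]
so $W$ is bounded. The lower bound in \eqref{II} yields
\begin{equation}
(B+1)\,E(B+1)=o(D).
\label{nec}
\end{equation}
Since $B$ is continuous and unbounded, this proves the ``only if'' part of (i).

\paragraph{Reduced dynamics.} Let the tail be regular. By \eqref{reg}, \eqref{apriori} and \eqref{II},
\[
BG(B/2)\le4E(B/4)\le C[E(2B)+1/B]\le CU .
\]
Letting $\eta$ be arbitrarily small in \eqref{II} therefore gives $U-c=E(B)+o(U)$. With \eqref{I}, we obtain
\[
r=\rho+o(1),\qquad c=3U[\rho+o(1)] .
\]

Divide the evolution into steps over which $\Delta y+\Delta\ln B=h$, with $h$ small and fixed. Within a step $\rho$ changes by $O(h)$, because $BG(B)\le CU$. Let $\vartheta$ denote any error of size $O(h^2)+o(1)$. Equations \eqref{basic} and \eqref{III} become
\begin{equation}
\Delta\ln U=-\rho\,\Delta y+\vartheta,\qquad
\Delta y/W=\rho\,\Delta\ln B+\vartheta,\qquad \Delta\ln D=\vartheta ,
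\label{step}
\end{equation}
with $\rho$ and $W$ evaluated at the start of the step.

\paragraph{Bounded $a$.} If $W\ge\max(2\sup a,100)$, then $\rho\ge1/6$, and \eqref{step} gives $\Delta\ln W\le-h/20$ at late times. A single step changes $\ln W$ by $O(h)$, so $W$ is bounded. We may then solve \eqref{step}:
\begin{equation}
\Delta\ln B=\frac{h}{1+W\rho}+\vartheta,\qquad
\Delta\ln W=h\,\frac{1-W\rho^2}{1+W\rho}+\vartheta .
\label{flow}
\end{equation}
We have $W\ge a-o(1)$, because $r\ge0$. For $W\ge a$, the function $W\rho^2=(W-a)^2/9W$ increases from zero, and it equals one at $W=\gamma(a)^{-2}$.

Fix a neighborhood of this value, then take $h$ small and $y$ large. Each step that starts outside the neighborhood moves $\ln W$ toward it by at least a fixed multiple of $h$. Consequently, if $a$ is bounded and changes by $o(1)$ per step,
\begin{equation}
W-\gamma(a)^{-2}\to0,\qquad r-\gamma(a)\to0 .
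\label{track}
\end{equation}
For constant $D$ this proves (ii). The case $A=0$ is the ``if'' part of (i).

\paragraph{The case $a\to\infty$.} Now $W\to\infty$ as well. Fix $\rho_0>0$. In a step with $\rho\ge\rho_0$, \eqref{step} gives $\Delta\ln B=\vartheta$ and $\Delta y=h+\vartheta$. Regularity and $BE(B)\to\infty$ imply $BG(B)\le CE(B)$, so $\Delta\ln E(B)=\vartheta$. Hence $\ln(1-3\rho)=\ln(E/U)$ grows by at least $\rho_0h/2$ in such a step. It follows that $\limsup\rho\le\rho_0+O(h)$. Since $\rho_0$ and $h$ are arbitrarily small, (iii) follows.

\subsection{A truncated tail: proof of Result 2}

For $x\le\Lambda$, the truncated distribution has
\[
E_\Lambda(x)=\frac{E(x)-E(\Lambda)-(\Lambda-x)G(\Lambda)}{1-G(\Lambda)},
\]
and $E_\Lambda=0$ beyond $\Lambda$. Thus $xE_\Lambda(x)$ is bounded uniformly in $\Lambda$. All the errors $o(1)$ above then tend to zero with $U$, uniformly in $\Lambda$. Moreover, given $\zeta>0$, there are $x_0$ and $\theta>0$ such that, for large $\Lambda$,
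\[
|xE_\Lambda(x)/D-a|<\zeta\quad\text{for }x_0\le x\le\theta\Lambda .
\]

As $\Lambda\to\infty$, the density of the truncated initial law relative to the original one tends to $1$ in $L^3$. The Lipschitz estimate of Section~3.1 and Gronwall's lemma give $b_\Lambda\to b$ on bounded intervals. Two paths with the same start and noise differ by at most $\int|b_\Lambda-b|\,dy$, so $U_\Lambda\to U$ as well.

By \eqref{track}, we can therefore fix a time $y_0$, independent of $\Lambda$, at which $U_\Lambda$ is as small as we like and $W_\Lambda$ is as close as we like to $\gamma^{-2}$. By \eqref{flow}, $W_\Lambda$ stays close to $\gamma^{-2}$, and $r$ to $\gamma$, until the time $y_\Lambda$ at which $B=\theta\Lambda$. In particular, the pressure ratio is still below the threshold at $y_\Lambda$. Since $W_\Lambda$ is bounded above and below,
\[
\ln\Lambda=-\ln U_\Lambda(y_\Lambda)+O(1)=\int_0^{y_\Lambda}r\,dy+O(1).
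\]
Letting $\Lambda\to\infty$ and then $\zeta\to0$ shows that $y_\Lambda/\ln\Lambda\to1/\gamma$.

After $y_\Lambda$, $W_\Lambda$ remains bounded, so by \eqref{flow} $B$ exceeds $\Lambda$ within a bounded number of steps. From then on $E_\Lambda(B)=0$ and $r=1/3+o(1)$, which is above the threshold. This proves \eqref{time}.

\section{Beyond a fixed logarithm: the saturation tail}

As the gas dilutes, screening weakens and $L$ can grow like $\ln t$. If $D\to\infty$ with $\dot D/D\to0$, then \eqref{track} shows that a pure $p_t^{-4}$ tail does isotropize. However, the classical field calculation of gluon production gives a spectrum $p_t^{-4}\ln p_t$~\cite{KMW,GM,Lappi}. For this spectrum $xE(x)\simeq A\ln x$, where $\simeq$ means that the ratio tends to one. At fixed $L$, Result~1(iii) gives $P_L/P_T\to0$. A running logarithm does not restore isotropy.

\begin{result}
Let $xE(x)\simeq A\ln x$ with $A>0$.
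\begin{itemize}
\item[(i)] $P_L/P_T$ does not tend to $1$ for any Lipschitz $D\ge1$ with $\dot D/D\to0$. The same holds for any solution with the self-consistent choice $L=\max\{1,\ln(U^2/m_D^2)\}$, where $m_D^2\propto\alpha_Sn/U$.
\item[(ii)] If moreover $\dot D/D\to0$ and $D\simeq\lambda y$, then $P_L/\epsilon\to\gamma_*<1/3$, where $\gamma_*$ is the positive root of $1-3\gamma_*=(A/\lambda)\gamma_*^3$.
\end{itemize}
\end{result}

\begin{proof}
(i) Suppose $r\to1/3$. For the self-consistent choice, $\dot L$ equals $0$ or $1-3r$, so $D$ is Lipschitz and $\dot D/D\to0$ in this case too. Since $D=O(y)$, \eqref{nec} gives $\ln B=o(y)$. But \eqref{apriori} gives $\ln B\ge-\ln U-C$, and $-\ln U\simeq y/3$. This is a contradiction.

(ii) Here $a\simeq A\ln B/\lambda y$. Whenever $B\ge e^{2y}$ at late times, \eqref{II} and $U\ge U(0)e^{-y}$ give $c\ge U/2$. By \eqref{III}, $B$ then grows by at most $Cye^y$ in a unit of time. Hence $\ln B\le2y+C$. So $a$ is bounded and changes by $o(1)$ per step, and \eqref{track} applies.

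Put $X=-(\ln U)/y$. Since $W$ is bounded, $(\ln B)/y=X+o(1)$, and
\[
y\dot X=r-X=\gamma(AX/\lambda)-X+o(1).
\]
The function $\gamma(AX/\lambda)-X$ is strictly decreasing and vanishes at $\gamma_*$. So $X$ and $r$ tend to $\gamma_*$.
\end{proof}

\section{Does isotropy imply viscous hydrodynamics?}

Equilibration is now often judged by agreement with viscous hydrodynamics, which can set in well before isotropy~\cite{KZ}. For \eqref{FP} at fixed $L$, the first Chapman--Enskog correction to the Boltzmann distribution is the factor $1+(p^2-3p_z^2)/6D$. It gives the Navier--Stokes law
\[
1-P_L/P_T=4T^2/D\propto t^{-2/3},\qquad T=U/3 .
\]
This law needs a steeper spectrum than isotropy does.

\begin{result}
Let $L$ be fixed. In both of the following cases, $t^{1/3}U$ has a finite positive limit.
\begin{itemize}
\item[(i)] If $G(x)\simeq Ax^{-k}$ with $2<k<4$, that is, for spectra between $p_t^{-4}$ and $p_t^{-6}$, then
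\begin{equation}
1-\frac{P_L}{P_T}\simeq\frac{3A}{2(k-1)}\,(9D)^{1-k}\,U^{k-2}\propto t^{-(k-2)/3}.
\end{equation}
The ratio of this anisotropy to the Navier--Stokes value tends to infinity.
\item[(ii)] If $\av{p^k}_0<\infty$ for some $k>4$, the Navier--Stokes law holds on average over every fixed window $s>0$:
\begin{equation}
\int_y^{y+s}\Big(1-\frac{P_L}{P_T}\Big)dy'\simeq\int_y^{y+s}\frac{4T^2}{D}\,dy' .
\label{NS}
\end{equation}
\end{itemize}
\end{result}

\begin{proof}
Set $D=1$ and $\Sigma=U-3\Pi$, so that $1-P_L/P_T\simeq3\Sigma/2U$. In both cases \eqref{track} gives $r\to1/3$ and $B\simeq9/U$. Also $\Pr(p(0)>x)\le Cx^{-k}$, so \eqref{stop} on $[0,y-1]$ improves the bound on $q$ to $q\le CU^k$.

(i) Take $\sigma<4-k$. Since $3k/4>k-1$, \eqref{I} gives $3\Pi=c+o(U^{k-1})$. From \eqref{II}, $U-c\simeq E(B)$. Thus $\Sigma\simeq E(9/U)$, which is the stated formula.

(ii) The same two relations give $\Sigma=O(U^{3-\sigma})$. In both cases, $\partial_y\ln(t^{1/3}U)=\Sigma/3U$ is therefore integrable, which proves the limit of $t^{1/3}U$.

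By \eqref{stop}, $\av{p^k}$ stays bounded. H\"older's inequality on $\mathcal H$, and \eqref{Y} outside it, give
\[
\av{p^2}=O(U^2),\qquad \av{(p\wedge1)^4}=O(U^4),\qquad \av{p^2\mathbf 1_{p>\ell}}=o(U^2).
\]
Repeating the proof of \eqref{I} with $(p\wedge\ell)g_\ell$ in place of $g_\ell$ gives $\av{p^2-3p_z^2}=o(U^2)$.

Since $t^{1/3}U$ is bounded, \eqref{H} implies $\int_1^\infty J\,dy<\infty$. For a vector field $\mathbf u$, integration by parts and the Cauchy--Schwarz inequality give
\[
|b\av{\bv\cdot\mathbf u}-\av{\nabla\cdot\mathbf u}|\le\sqrt{J\av{|\mathbf u|^2}} .
\]
The choices $\mathbf u=\bp$ and $\mathbf u=(p\wedge1)^2\bv$ yield
\[
bU=3+O(U\sqrt J),\qquad \av{p^2}=\tfrac43U^2+o(U^2)+O(U^3\sqrt J).
\]
Insert these in the exact identity
\[
\partial_y\av{p^2-3p_z^2}=4\av{p_z^2}-2b\,\Sigma
\]
and integrate over $[y,y+s]$. The boundary terms and the terms containing $\sqrt J$ are $o(U^2)$. What remains is $6\int(\Sigma/U)\,dy'=\frac{16}9\int U^2dy'+o(U^2)$, which is \eqref{NS}.
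\end{proof}

Both initial conditions of~\cite{SS} fall under case (ii). For them, elastic scattering does lead to viscous Bjorken flow, and the delay found there is finite. For harder spectra the conclusion of~\cite{Serreau} becomes stronger. Between $p_t^{-6}$ and $p_t^{-4}$, elastic scattering never produces the Navier--Stokes anisotropy. At $p_t^{-4}$ and beyond, it never produces isotropy.

These are late-time statements about \eqref{landau}, and they do not give the equilibration time in fermis of an actual collision. Real spectra steepen at large $p_t$, which is the situation modeled by Results~2 and~4. Bose enhancement, large-angle scattering and transverse expansion are absent. So is radiation, which stops hard gluons much more efficiently than drag~\cite{BMSS}. It would be interesting to know how much of the anisotropy carried by the minijet tail survives in the full kinetic theory over the lifetime of the plasma.

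\end{document}
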